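# A counting proof of the Draisma–Frenk reparameterisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma and Frenk's local theorem says that, in characteristic zero, any point of the tropicalisation of a unirational variety lies in an affine-linear patch of a tropicalised reparameterisation. We give a short proof. Its one substantial step is a count of equations and unknowns, as in Tsen's theorem. The proof works in every characteristic, including mixed characteristic, where the original argument has a gap. A separate example shows that the global version of the theorem is false.

## 1. The theorem

Let $K$ be an algebraically closed field with a possibly trivial valuation $v:K\to\mathbb R\cup\{\infty\}$. Its value group $\Gamma=v(K^*)$ is a $\mathbb Q$-vector space. All valuations below are real-valued, and extensions of $v$ are again written $v$. Let $T^n$ denote the $n$-dimensional torus.

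For a nonzero Laurent polynomial $g=\sum_u c_ux^u$ put
$$\operatorname{Trop}(g)(\eta)=\min_u\,\bigl(v(c_u)+u\cdot\eta\bigr).$$
Put $\operatorname{Trop}(g/h)=\operatorname{Trop}(g)-\operatorname{Trop}(h)$, and tropicalise rational maps componentwise. For a subvariety $X\subseteq T^n$, the set $\operatorname{Trop}(X)$ is the intersection of the corner loci of $\operatorname{Trop}(g)$ over all nonzero $g$ in the ideal of $X$.

**Theorem 1.** *Let $X\subseteq T^n$ be the closure of the image of a rational map $\varphi:T^m\dashrightarrow T^n$. Let $\xi\in\operatorname{Trop}(X)$, and let $d$ be the dimension of the $\mathbb Q$-span of the images of $\xi_1,\dots,\xi_n$ in $\mathbb R/\Gamma$. Then there are a rational map $\alpha:T^d\dashrightarrow T^m$, given by Laurent polynomials, and an open set $U\subseteq\mathbb R^d$ such that $\operatorname{Trop}(\varphi\circ\alpha)|_U$ is an injective affine-linear map whose image contains $\xi$.*

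### Previous results

For $\operatorname{char}K=0$, this is the main theorem of Draisma and Frenk [DF, §5]. I know of no later proof of it. They lift $\xi$ to a point over a larger field and approximate that point by Puiseux polynomials. To justify the approximation they run the Newton–Puiseux method: a Tschirnhaus shift, a rescaling, a Hensel factorisation, an induction on the degree, and a second induction on the number of variables.

That method needs the *residue* characteristic to be zero. For $K=\overline{\mathbb Q}_p$, which their theorem allows, their approximation statement is false (see §4.2).

The approximation statement used here, Lemma 2, is known as a consequence of much heavier theory. It follows from a theorem of Knaf and Kuhlmann [KK, Theorem 3.4], together with the density of a rank-one valued field in its henselisation. That theorem rests on Kuhlmann's generalisation [Ku] of the Grauert–Remmert stability theorem, proved by ramification theory and normal forms for extensions of degree $p$. Other approaches to stability are in [Te, §6] and [DHLY, Appendix]. The classical shortcuts, such as Ostrowski's lemma or dividing a trace by the degree, suffice only in residue characteristic zero.

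### What is new

The new contribution is a direct proof of Lemma 2 by one dimension count. It gives a proof of Theorem 1 with no Newton–Puiseux procedure, no induction, no residue fields and no stability theorem. The same argument covers all characteristics and all value groups $\Gamma\subseteq\mathbb R$.

The outline "lift, then approximate" and the final rank argument come from [DF]. Choosing coordinates whose values generate the value group is standard; see [KK]. The count adapts the proof of Tsen's theorem [Ts, La]. The new point is that one needs to kill only those coefficients of a norm whose exponents are divisible by the degree of the extension.

### Standard facts used

A valuation extends to the algebraic closure, and a finite extension enlarges the value group by a finite index. Besides these basics and Chevalley's theorem on images of morphisms, we use three textbook facts.

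**(A) The fundamental theorem of tropical geometry** [MS, Theorems 3.2.3 and 3.2.4; Pa]. The set $\operatorname{Trop}(X)$ is unchanged by valued field extensions. Suppose that $X$ is irreducible, that $\Omega\supseteq K$ is algebraically closed and nontrivially valued, and that $\xi\in\operatorname{Trop}(X)\cap v(\Omega^*)^n$. Then the points of $X(\Omega)$ with valuation $\xi$ are Zariski dense. This fact also underlies the lifting step in [DF].

**(B) Norms over a complete field** [Ne, II.4.8 and II.4.9]. Let $E$ be a complete valued field, and let $E'$ be a finite valued extension with basis $e_1,\dots,e_r$. The norm form $N(a)=N_{E'/E}(\sum a_ie_i)$ is a homogeneous polynomial of degree $r$ over $E$. There is a real constant $C$ such that
$$v(N(a))=r\,v\Bigl(\sum_i a_ie_i\Bigr)\le C+r\min_i v(a_i)\qquad(0\ne a\in E^r).$$
The equality is the formula for the extended valuation. The inequality is the equivalence of norms on a finite-dimensional space.

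**(C) Counting equations** [Ha, Theorem I.7.2]. Over an algebraically closed field, a system of homogeneous equations of positive degree with more unknowns than equations has a nonzero solution.

## 2. Approximation by Laurent polynomials

Call real numbers $\sigma_1,\dots,\sigma_d$ *independent* if their images in $\mathbb R/\Gamma$ are linearly independent over $\mathbb Q$.

Suppose that elements $s_1,\dots,s_d$ of a valued extension of $K$ have independent values $\sigma_j=v(s_j)$. Then the terms $c_us^u$ of a nonzero Laurent polynomial $g(s)$ have pairwise distinct values $v(c_u)+u\cdot\sigma$. So there is a unique *leading term*, of least value, and
$$v(g(s))=\operatorname{Trop}(g)(\sigma).\tag{1}$$
In particular, the $s_j$ are algebraically independent over $K$.

**Lemma 2.** *Let $F$ be a valued extension of $K$, and let $s_1,\dots,s_d\in F^*$ have independent values $\sigma_1,\dots,\sigma_d$. Suppose that $F$ is algebraic over $K(s_1,\dots,s_d)$ and that*
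$$v(F^*)=\Gamma\oplus\mathbb Z\sigma_1\oplus\dots\oplus\mathbb Z\sigma_d.$$
*Then $R=K[s_1^{\pm1},\dots,s_d^{\pm1}]$ is dense in $F$.*

*Proof.* The completion $\widehat F$ has the same value group as $F$. Let $E$ be the closure of $R$ in $\widehat F$. Every nonzero element of $E$ has the form $cs^u(1-\epsilon)$ with $\epsilon\in E$ and $v(\epsilon)>0$: take for $cs^u$ the leading term of a close approximation from $R$. The geometric series inverts such an element, so $E$ is a complete field.

Let $y\in F$, and let $r=[E(y):E]$, which is finite. We must show that $r=1$.

*The norm form.* Take $N$ and $C$ as in (B) for the extension $E(y)/E$. Approximating the coefficients of $N$, choose a form $P$ of degree $r$ with coefficients in $R$ such that all coefficients of $P-N$ have value greater than $C$. For $0\neq a\in R^r$ we then have
$$v\bigl(P(a)-N(a)\bigr)>C+r\min_i v(a_i)\ge v(N(a)).$$
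Hence
$$v(P(a))=v(N(a))\in r\,v(F^*)=\Gamma\oplus r\mathbb Z\sigma_1\oplus\dots\oplus r\mathbb Z\sigma_d.$$
By the independence of the $\sigma_j$, this says:

> $(*)$ For every nonzero $a\in R^r$, the Laurent polynomial $P(a)$ is nonzero, and the exponent of its leading term lies in $r\mathbb Z^d$.

*The count.* Fix an integer $b\geq 0$ such that all exponents occurring in the coefficients of $P$ lie in $[-rb,rb]^d$. For a positive integer $D$, put
$$a_i=\sum_{u\in\{0,\dots,D\}^d}a_{iu}s^u\qquad(i=1,\dots,r),$$
with $r(D+1)^d$ unknowns $a_{iu}\in K$. Each coefficient of the Laurent polynomial $P(a)$ is a form of degree $r$ in these unknowns. The exponents of $P(a)$ lie in the box $[-rb,r(D+b)]^d$, which contains exactly $(D+2b+1)^d$ points of $r\mathbb Z^d$.

If $r\ge2$, then for large $D$
$$r(D+1)^d>(D+2b+1)^d.$$
By (C), there is then a nonzero $a\in R^r$ for which $P(a)$ has no term with exponent in $r\mathbb Z^d$. This contradicts $(*)$. So $r=1$, that is, $y\in E$. ∎

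## 3. Proof of Theorem 1

Write $\varphi=(g_1/g_0,\dots,g_n/g_0)$ with nonzero polynomials $g_i$. Let $W\subseteq T^m$ be the open set where no $g_i$ vanishes. If $\Gamma=0$ and $d=0$, then $\xi=0$ and any constant $\alpha\in W(K)$ works. We exclude this case from now on.

**Lift.** Renumber so that $\xi_1,\dots,\xi_d$ are independent. Give the rational function field $K(t)=K(t_1,\dots,t_d)$ the valuation $h\mapsto\operatorname{Trop}(h)(\xi_1,\dots,\xi_d)$, and extend it to an algebraic closure $\Omega$. The group $v(\Omega^*)$ is nonzero and divisible, so it contains every $\xi_i$.

The variety $X$ is irreducible, and by Chevalley's theorem $\varphi(W)$ contains a dense open subset of it. So (A) gives a point $x\in W(\Omega)$ with $v(\varphi(x))=\xi$.

**Approximate.** The field $F=K(t,x_1,\dots,x_m)$ is finite over $K(t)$. Hence $v(F^*)/\Gamma$ is finitely generated of rank $d$. It is torsion-free because $\Gamma$ is divisible. Choose $s_1,\dots,s_d\in F^*$ whose values $\sigma_1,\dots,\sigma_d$ give a $\mathbb Z$-basis of it. The $s_j$ are algebraically independent and $F$ has transcendence degree $d$ over $K$, so Lemma 2 applies.

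Choose $\alpha\in K[s_1^{\pm1},\dots,s_d^{\pm1}]^m$ so close to $x$ that all its components are nonzero and
$$v(g_i(\alpha))=v(g_i(x))\qquad(i=0,\dots,n).$$
This is possible because polynomials are continuous and $v$ is locally constant on $F^*$. Regard $\alpha$ as a rational map $T^d\dashrightarrow T^m$. The Laurent polynomials $g_i(\alpha)$ are nonzero, so $\varphi\circ\alpha$ is defined. By (1),
$$\operatorname{Trop}(\varphi\circ\alpha)(\sigma)=v(\varphi(x))=\xi.$$

**Read off the linear map.** Each $g_i(\alpha)$ has a unique term of least weight at $\sigma$. The same terms have least weight throughout some open neighbourhood $U$ of $\sigma$. Therefore
$$\operatorname{Trop}(\varphi\circ\alpha)(\eta)=\gamma+B\eta\qquad(\eta\in U)$$
for some $\gamma\in\Gamma^n$ and some integer $n\times d$ matrix $B$. Since $\xi=\gamma+B\sigma$, the images of the $\xi_i$ in $\mathbb R/\Gamma$ span a space of dimension at most $\operatorname{rank}B$. So $B$ has rank $d$, and the map is injective. ∎

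## 4. Complements

The proof of Theorem 1 is complete and uses nothing from this section.

### 4.1. Meeting all maximal cells at once

The corollary drawn in [DF, §5] also holds in every characteristic. Call a polyhedron *$\Gamma$-rational* if it is defined by linear inequalities with rational coefficients and constant terms in $\Gamma$.

**Corollary 3.** *Let $C_1,\dots,C_k\subseteq\operatorname{Trop}(X)$ be $\Gamma$-rational polyhedra of dimension $d=\dim X$. There is a dominant rational map $\alpha:T^q\dashrightarrow T^m$, for some $q$, such that the image of $\operatorname{Trop}(\varphi\circ\alpha)$ contains a nonempty relatively open subset of each $C_l$.*

*Proof.* By (A), we may replace $K$ by a countable algebraically closed subfield over which $\varphi$ is defined and for whose value group the $C_l$ are rational.

Write the affine hull of $C_l$ as $\gamma+M\mathbb R^d$, with $\gamma\in\Gamma^n$ and $M$ a rational matrix of rank $d$. Since $\Gamma$ is countable, $C_l$ contains a point $\xi=\gamma+M\tau$ with $\tau_1,\dots,\tau_d$ independent. Theorem 1 and its proof give Laurent polynomials $\alpha_l(s)$, with all $g_i(\alpha_l)\neq0$, such that $\operatorname{Trop}(\varphi\circ\alpha_l)$ covers a neighbourhood of $\xi$ in a $\Gamma$-rational affine space $A$ of dimension $d$. By independence, every $\Gamma$-rational affine equation satisfied by $\xi$ holds on all of $\gamma+M\mathbb R^d$. So $A$ is the affine hull of $C_l$.

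We now merge the $\alpha_l$, following the idea of [DF, §3]. With new variables $z=(z_1,\dots,z_m)$ and $w_0,\dots,w_k$, put
$$\alpha(s,z,w)=\frac{w_0z+w_1\alpha_1(s)+\dots+w_k\alpha_k(s)}{w_0+\dots+w_k}.$$
Varying $z$ shows that $\alpha$ is dominant. For $h\ge\max_i\deg g_i$, the expression $G_i=(w_0+\dots+w_k)^hg_i(\alpha)$ is a form of degree $h$ in $w$, whose coefficient of $w_l^h$ is $g_i(\alpha_l)$ for $l\ge1$.

Give $s$ any weight $\eta$, give $z$ and $w_l$ weight zero, and give the other $w_j$ sufficiently large weights. At this point $\operatorname{Trop}(G_i)$ equals $\operatorname{Trop}(g_i(\alpha_l))(\eta)$ for every $i$. Since $\varphi\circ\alpha=(G_i/G_0)_{i=1}^n$, the image of $\operatorname{Trop}(\varphi\circ\alpha)$ contains that of each $\operatorname{Trop}(\varphi\circ\alpha_l)$. ∎

### 4.2. Why Puiseux polynomials do not suffice

The proof in [DF] rests on the following assertion: if $\operatorname{char}K=0$ and $v(t)\notin\Gamma$, then $K[t^{\mathbb Q}]$ is dense in the algebraic closure of the completion of $K(t)$. A mixed-characteristic version of Abhyankar's example [Ab] shows that this can fail.

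Take $K=\overline{\mathbb Q}_p$ with $v(p)=1$, and let $\tau=v(t)\in(-1,0)$ be irrational. Suppose that a root of $y^p-y=t$ could be approximated arbitrarily well. Then some finite sum $a=\sum_{q\in\mathbb Q}c_qt^q$ would satisfy $v(a^p-a-t)>0$.

This forces $v(a)=\tau/p$, so every term of $a$ has value at least $\tau/p$. The cross terms in $a^p$ therefore have value at least $1+\tau>0$. Hence, after collecting equal exponents, every term of
$$\sum_q c_q^pt^{pq}-\sum_q c_qt^q-t$$
has positive value. Let $a_k$ be the term of $a$ with exponent $p^{-k}$, possibly zero. We obtain
$$v(a_1^p-a_0-t)>0,\qquad v(a_{k+1}^p-a_k)>0\quad(k\ge1).$$
Since $v(a_0)\ge\tau/p>\tau$, it follows that $v(a_k)=\tau/p^k$ for all $k\ge1$. So $a$ has infinitely many nonzero terms, a contradiction.

In §3 this obstruction does not arise, because the $s_j$ are chosen inside $F$ and need not be roots of monomials in $t$.

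### 4.3. The global statement is false

Draisma and Frenk ask whether every unirational $X\subseteq T^n$ admits a dominant rational map $\psi:T^q\dashrightarrow X$ such that $\operatorname{Trop}(\psi)$ has image $\operatorname{Trop}(X)$. The answer is no. I am not aware of an earlier counterexample.

**Proposition 4.** *Let $K=\mathbb C$ with the trivial valuation. The rational surface $X=\{z=x^3+y^3+1\}\subseteq T^3$ admits no such $\psi$.*

*Proof.* The set $\operatorname{Trop}(X)$ contains $(1/k,0,1)$ for every positive integer $k$. Suppose that $\psi=(g_1/g_0,g_2/g_0,g_3/g_0)$ maps into $X$ and that $\operatorname{Trop}(\psi)$ attains all these points.

Cover $\mathbb R^q$ by finitely many closed polyhedral cones on which $\operatorname{Trop}(\psi)$ is linear. The image of one cone $Q$ contains infinitely many of the points $(1/k,0,1)$. That image is closed, so it also contains $(0,0,1)$. Choose $\rho,\rho'\in Q$ mapping to $(0,0,1)$ and to some $(1/k,0,1)$, respectively.

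Let $h_i$ be the sum of the terms of $g_i$ of least $\rho$-weight. The polynomials $g_0,g_1,g_2$ have the same least weight $\mu$, whereas $g_0^3+g_1^3+g_2^3=g_3g_0^2$ has least weight $3\mu+1$. Thus $h_0^3+h_1^3+h_2^3=0$.

The Fermat cubic has genus one, so every rational map from $T^q$ to it is constant. Hence $h_1=\lambda h_0$ for some $\lambda\in\mathbb C^*$. Near $\rho$ we have $\operatorname{Trop}(g_i)=\operatorname{Trop}(h_i)$, so $\operatorname{Trop}(g_1/g_0)$ vanishes near $\rho$. But this function is linear on the segment from $\rho$ to $\rho'$ and takes the value $1/k$ at $\rho'$. This is a contradiction. ∎
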